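\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\h}{\mathcal{H}}
\newcommand{\ka}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cl}{\mathscr{C}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Operators with $m$-isometric dilations]{Operators with $m$-isometric dilations:\\ similarity and exact growth conditions}
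\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $m\ge2$, let $\cl_m$ be the class of Hilbert space operators which can be lifted to an $m$-isometry. We prove that an operator belongs to $\cl_m$ as soon as it is completely polynomially dominated, with an arbitrary constant, by an $m$-isometry. In particular, $\cl_m$ is invariant under similarity. The class $\cl_2$ is characterized by one explicit inequality of von Neumann type, involving local Dirichlet integrals. For every $m\ge 2$ we also determine all nondecreasing submultiplicative sequences $w$ such that $\|T^n\|=O(w_n)$ implies $T\in\cl_m$. It follows that a recent summability condition of Suciu for $2$-isometric liftings is sharp, and that the order in the lifting theorem of Badea, M\"uller and Suciu is optimal in all cases except that of power bounded operators.
\end{abstract}

\maketitle

\section{INTRODUCTION AND PRELIMINARIES}

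\subsection{Overview}
An operator has an isometric lifting exactly when it satisfies von Neumann's inequality. By a theorem of Paulsen (see \cite[Chapter 9]{Pa}), allowing a constant in the matrix form of this inequality produces a strictly larger class, that of the operators similar to contractions. We shall see that this distinction disappears when isometries are replaced by the $m$-isometries of Agler and Stankus \cite{AS1,AS2}, for any $m\ge2$.

Denote by $\cl_m$ the class of operators having an $m$-isometric lifting. Badea and Suciu proved in \cite[Theorem 2.1]{BS} that $T\in\cl_2$ if and only if there is a positive operator measure $\mu$ such that $\|p(T)\|\le\|p(M_z)\|$ for all matrix polynomials $p$, where $M_z$ is the shift on the Dirichlet space $D(\mu)$. To apply this criterion one has to find $\mu$, and one has to obtain the constant $1$. They also showed that $\cl_2$ contains all operators similar to contractions.

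Later work has produced sufficient conditions in terms of the norms of the powers. Badea, M\"uller and Suciu \cite[Theorem 2.1]{BMS} proved that $\|T^n\|^2=O(n^k)$, with $k\ge0$ an integer, implies $T\in\cl_{k+3}$. They asked whether power bounded operators belong to $\cl_2$. Suciu \cite{Su} recently gave a positive answer by showing that
\begin{equation}\label{eq:suciu}
\sum_{n\ge1}n^{-3/2}\|T^n\|^2<\infty
\end{equation}
implies $T\in\cl_2$. He also constructed an operator outside $\cl_2$ whose powers grow like $n^{1/4}$. For results under convexity or concavity assumptions we refer to \cite{BMS,Su2}.

The present paper has two main results. The first, Theorem \ref{th:char}, removes both the unknown measure and the constant $1$ from the criterion of \cite{BS}. It says that $T\in\cl_2$ if and only if, for some constant $C$ and all matrix polynomials $p$,
\begin{equation}\label{eq:vn}
\|p(T)\|^2\le C\sup_{\zeta\in\T}\Big\|p(\zeta)^*p(\zeta)+\int_\T\frac{(p(\eta)-p(\zeta))^*(p(\eta)-p(\zeta))}{|\eta-\zeta|^2}\,d\eta\Big\|.
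\end{equation}
For every $m\ge2$, the same theorem shows that any factorization $T^n=XS^nY$ through an $m$-isometry $S$ yields an $m$-isometric lifting of $T$, in the original norm. Hence all the classes $\cl_m$, $m\ge2$, are invariant under similarity.

The second result, Theorem \ref{th:growth}, gives a necessary and sufficient condition for a bound $\|T^n\|=O(w_n)$ to force $T\in\cl_m$. It covers all orders $m\ge2$ and all nondecreasing submultiplicative sequences $w$. For example, the bound $\|T^n\|=O(n^\alpha(\log n)^{-\beta})$ forces $T\in\cl_m$ if and only if $\alpha<\alpha_m$, or $\alpha=\alpha_m$ and $\beta>\beta_m$, where
\begin{equation}\label{eq:crit}
(\alpha_2,\beta_2)=(\tfrac14,\tfrac12),\qquad(\alpha_3,\beta_3)=(\tfrac12,0),\qquad(\alpha_m,\beta_m)=(\tfrac m2-1,\tfrac12)\quad(m\ge4).
\end{equation}
The value of $\alpha_2$ and the sufficiency of $\beta>\beta_2$ are due to Suciu. We show that the series \eqref{eq:suciu} is itself the exact condition for regular growth rates. We also find that, for $k\ge1$, the order $k+3$ of \cite{BMS} cannot be lowered.

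\subsection{Basic definitions and notation}
All Hilbert spaces are complex. An operator $S\in\B(\ka)$ is a \emph{lifting} of $T\in\B(\h)$ if $\h\subset\ka$ and $P_\h S=TP_\h$. A lifting is a power dilation, and the restriction of a power dilation to $\bigvee_{n\ge0}S^n\h$ is a lifting. Thus $\cl_m$ is also the class of operators with an $m$-isometric dilation. We call $S$ \emph{expansive} if $S^*S\ge I$.

Integrals over the unit circle $\T$ are taken with respect to normalized Lebesgue measure, unless another measure is displayed. The letter $C$ denotes positive constants which may change from line to line, and $a\asymp b$ means $C^{-1}b\le a\le Cb$.

The space of polynomials $f=\sum f_nz^n$ with coefficients in $\h$ is denoted by $\h[z]$. For such $f$ we put $f(T)=\sum T^nf_n$. A \emph{matrix polynomial} $p=\sum\hat p(n)z^n$ has as coefficients scalar matrices of any finite rectangular size, and $p(T)=\sum\hat p(n)\otimes T^n$. In both cases $L$ is the backward shift, $Lf=(f-f(0))/z$. Since $(p(\eta)-p(\zeta))/(\eta-\zeta)=\sum_{k\ge1}\eta^{k-1}(L^kp)(\zeta)$, the supremum in \eqref{eq:vn} equals
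\[
\|p\|_{\mathcal L}^2:=\sup_{\zeta\in\T}\Big\|\sum_{k\ge0}(L^kp)(\zeta)^*(L^kp)(\zeta)\Big\|.
\]
For scalar $p$, the integral in \eqref{eq:vn} is the local Dirichlet integral of Richter and Sundberg \cite{RS}.

The \emph{spectrum} of a trigonometric polynomial $F$ is the support of $\hat F$, and $F^*$ is its pointwise adjoint on $\T$. We write $F^{[\alpha]}=\sum n^\alpha\hat F(n)z^n$. Here $\alpha$ is a nonnegative integer, or any real number if the spectrum consists of positive integers.

\subsection{Higher order isometries}
Throughout the paper $m\ge2$ is fixed and
\[
s=(m-1)/2 .
\]
An operator $S$ is an \emph{$m$-isometry} if $\sum_{j=0}^m(-1)^j\binom mjS^{*j}S^j=0$. This relation shows that $S$ is bounded below. It is equivalent to the existence of selfadjoint operators $B_r$ such that
\begin{equation}\label{eq:poly}
S^{*n}S^n=\sum_{r=0}^{m-1}n^rB_r\qquad(n\ge0).
\end{equation}
Consequently $\|S^n\|\le C(n+1)^s$, $B_{m-1}\ge0$ and $S^*B_{m-1}S=B_{m-1}$. Together with \eqref{eq:poly} we use the following consequence of Lagrange interpolation. If $\pi(t)=\sum_{r\le m}\pi_rt^r$ is a scalar polynomial and $N>0$, then
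\begin{equation}\label{eq:lagr}
N^r|\pi_r|\le C\max_{l=0,\dots,m}|\pi(lN)|,
\end{equation}
where $C$ depends only on $m$.

Besides the classical inequalities of Hardy and Bernstein, we need three known results.
\begin{itemize}
\item[(A)] Every $2$-isometry has an extension of the form $\left(\begin{smallmatrix}V&\delta E\\0&U\end{smallmatrix}\right)$, where $V$ and $E$ are isometries, $V^*E=0$, $U$ is unitary and $\delta\ge0$ \cite[Theorem 5.80]{AS2}.
\item[(B)] A completely bounded map from a subspace of a unital $C^*$-algebra into $\B(\h)$ has the form $a\mapsto X\pi(a)Y$, where $\pi$ is a unital $*$-representation of the algebra and $X,Y$ are bounded \cite[Theorems 8.2 and 8.4]{Pa}.
\item[(C)] A matrix trigonometric polynomial of degree at most $N$ which is positive semidefinite on $\T$ equals $F^*F$ for a matrix polynomial $F$ of degree at most $N$ \cite{Ro}.
\end{itemize}

\subsection{Organization of the paper}
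The characterizations of $\cl_m$ are proved in Section \ref{sec:char}. In Section \ref{sec:growth} we state the growth criterion, prove its sufficiency and derive its consequences. The proof of necessity takes the last two sections. Section \ref{sec:ineq} describes a family of matrix polynomials which are uniformly bounded on any given $m$-isometry. Section \ref{sec:ex} constructs an operator with prescribed growth on which this family is unbounded.

\subsection{An open problem}
For $m\ge3$, Theorem \ref{th:char} still refers to an auxiliary $m$-isometry. We do not know an explicit norm which plays for these orders the role of $\|\cdot\|_{\mathcal L}$.

\section{CHARACTERIZATIONS OF $\cl_m$ AND SIMILARITY}\label{sec:char}

\subsection{The characterization}
The following result should be compared with \cite[Theorem 2.1]{BS}.

\begin{theorem}\label{th:char}
For $T\in\B(\h)$ and $m\ge2$ the following statements are equivalent:
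\begin{itemize}
\item[(i)] $T\in\cl_m$;
\item[(ii)] $T$ is similar to an operator in $\cl_m$;
\item[(iii)] there are an $m$-isometry $S$ and a constant $C$ such that $\|p(T)\|\le C\|p(S)\|$ for all matrix polynomials $p$;
\item[(iv)] there are an $m$-isometry $S$ and bounded operators $X,Y$ such that $T^n=XS^nY$ for all $n\ge0$.
\end{itemize}
Moreover, if $S$ in {\rm(iv)} is expansive, then $T$ has an expansive $m$-isometric lifting. When $m=2$, these statements are also equivalent to each of the following:
\begin{itemize}
\item[(v)] there is a constant $C$ such that $\|p(T)\|\le C\|p\|_{\mathcal L}$ for all matrix polynomials $p$;
\item[(vi)] there are a unitary $U$ and bounded operators $Y,X_0,X_1,\dots$ such that the partial sums of $\sum_kX_kX_k^*$ are bounded and $T^n=\sum_{k=0}^nX_kU^{n-k}Y$ for all $n\ge0$.
\end{itemize}
\end{theorem}

A factorization of the type (vi) was obtained from \eqref{eq:suciu} by Suciu. The block matrix argument by which he turns it into a lifting \cite[Theorem 2.4]{Su} is in substance a proof of (vi)$\Rightarrow$(i). We give another proof of that implication, based on a lemma which serves for all orders.

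\subsection{Two lemmas}
By a \emph{form} we mean a Hermitian quadratic form $q$ on $\h[z]$. Its polarization is denoted by $q(f,g)$. We say that $q$ is \emph{$m$-isometric} if $q(z^nf)$ is a polynomial in $n$ of degree less than $m$ for every $f$, and \emph{expansive} if $q(zf)\ge q(f)$ for every $f$. To an operator $T$ we attach the form
\[
Q_T(f)=2\re\sum_{k\ge0}\langle(L^kf)(T),f_k\rangle-\sum_{k\ge0}\|f_k\|^2,
\]
which need not be positive. Separating the terms with $k=0$ gives
\begin{equation}\label{eq:Q}
Q_T(f)=\|f_0\|^2+2\re\langle T(Lf)(T),f_0\rangle+Q_T(Lf).
\end{equation}
Hence $Q_T(zf)=Q_T(f)$, and $Q_T(f,h)=\langle f(T),h\rangle$ for every constant $h\in\h$.

\begin{lemma}\label{le:form}
Suppose that a norm $\tn{\cdot}$ on $\h[z]$ and an $m$-isometric form $q_0$ satisfy
\[
\tn{h}\le C\|h\|,\qquad\tn{zf}\le C\tn f,\qquad\|f(T)\|^2+|Q_T(f)|\le C\tn f^2,\qquad q_0(f)\asymp\tn{Lf}^2
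\]
for $h\in\h$ and $f\in\h[z]$. Then $T$ has an $m$-isometric lifting, which is expansive if $q_0$ is expansive.
\end{lemma}

\begin{proof}
By \eqref{eq:Q} we have $|Q_T(f)-\|f_0\|^2|\le\frac12\|f_0\|^2+C\tn{Lf}^2$. So, for a large constant $A$, the $m$-isometric form $q=Q_T+Aq_0$ satisfies $q(f)\asymp\|f_0\|^2+\tn{Lf}^2$. It follows that
\[
q(zf)\le C\tn{f_0+zLf}^2\le Cq(f).
\]
Thus multiplication by $z$ extends to a bounded $m$-isometry $S$ on the completion $\ka$ of $\h[z]$ with respect to $q$. It is expansive if $q_0$ is.

The form $q_0$ is positive and vanishes on the constants. Therefore $q(f,h)=Q_T(f,h)=\langle f(T),h\rangle$ for $h\in\h$. This shows that $\h$ is contained isometrically in $\ka$ and that $P_\h f=f(T)$. Hence $P_\h S=TP_\h$.
\end{proof}

The second lemma is an inequality of Hardy type, valid for $m$-isometries which need not be expansive. Put $\|f\|_{(s)}^2=\sum_n(n+1)^{2s}\|f_n\|^2$.

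\begin{lemma}\label{le:hardy}
If $S\in\B(\ka)$ is an $m$-isometry, then
\[
\sum_{k\ge0}\frac{\|(L^kf)(S)\|^2}{(k+1)^2}\le C\big(\|f(S)\|^2+\|f\|_{(s)}^2\big)\qquad(f\in\ka[z]).
\]
\end{lemma}

\begin{proof}
Set $x_k=(L^kf)(S)$ and
\[
a_k=\max_{0\le t\le2k}\|S^tx_k\|,\qquad b_k=\|x_0\|+\sum_{n<k}(n+1)^s\|f_n\|.
\]
Let $k\ge1$ and $K\ge\max(k,m)$. For $0\le t\le2k$ we have
\[
S^tx_k=\sum_{k\le n<K}S^{t+n-k}f_n+S^{K+t-k}x_K .
\]
The sum has norm at most $Cb_K$, because $t+n-k\le2n$.

To estimate the last term, consider the polynomial $\pi$ with $\pi(t)=\|S^tx_K\|^2$ for integers $t\ge0$. Since $S^Kx_K=x_0-\sum_{n<K}S^nf_n$, we have $\pi(K)\le Cb_K^2$. By \eqref{eq:lagr} with $N=\lfloor2K/m\rfloor$, we have $|\pi''|\le Ca_K^2/K^2$ on $[0,2K]$. For an integer $t$ with $|t|\le k$, Taylor's formula now gives
\[
\pi(K+t)\le\pi(K+t)+\pi(K-t)\le2\pi(K)+Ck^2a_K^2/K^2.
\]
We conclude that
\[
a_k^2/k^2\le Cb_K^2/k^2+Ca_K^2/K^2 .
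\]
Fix an integer $\lambda\ge m$, average over $\lambda k\le K<\lambda(k+1)$, and sum over $k\ge1$. The finite sum $\Sigma=\sum_{k\ge1}a_k^2/k^2$ then satisfies
\[
\Sigma\le C\lambda\sum_{K\ge1}b_K^2/K^2+C\lambda^{-1}\Sigma,
\]
with $C$ independent of $\lambda$. For $\lambda$ large the last term can be absorbed. By Hardy's inequality, $\sum_Kb_K^2/K^2\le C(\|x_0\|^2+\|f\|_{(s)}^2)$. Since $\|x_k\|\le a_k$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:char}}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. If (iii) holds, then the map $p(S)\mapsto p(T)$ is well defined and completely bounded. By (B) we get $T^n=X\pi(S)^nY$, and $\pi(S)$ is an $m$-isometry. This proves (iv).

\smallskip
\emph{{\rm(iv)}$\Rightarrow${\rm(i)} for $m\ge3$.} Put $\tn f^2=\|(Yf)(S)\|^2+\|f\|_{(s)}^2$. The first two hypotheses of Lemma \ref{le:form} clearly hold. We have $(L^kf)(T)=X(L^kYf)(S)$, so $\|f(T)\|\le C\tn f$. Since $s\ge1$, Lemma \ref{le:hardy} and the Cauchy--Schwarz inequality give
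\begin{equation}\label{eq:QQ}
|Q_T(f)|+|Q_S(Yf)|\le C\tn f\,\|f\|_{(s)}.
\end{equation}
For $A>0$ the form
\[
q_0(f)=\|(Yf)(S)\|^2-Q_S(Yf)+A\sum_nn^{m-1}\|f_n\|^2
\]
is $m$-isometric, and it is expansive if $S$ is. With $g=Lf$, formula \eqref{eq:Q} yields
\[
q_0(f)=\|S(Yg)(S)\|^2-Q_S(Yg)+A\|g\|_{(s)}^2.
\]
As $S$ is bounded below, \eqref{eq:QQ} shows that $q_0(f)\asymp\tn g^2$ when $A$ is large. So Lemma \ref{le:form} applies.

\smallskip
From now on $m=2$. In this case every $m$-isometry is expansive.

\smallskip
\emph{{\rm(iv)}$\Rightarrow${\rm(v)}.} We may assume that $S$ has the block form in (A). The diagonal entries $p(V)$ and $p(U)$ of $p(S)$ have norms at most $\|p\|_\infty\le\|p\|_{\mathcal L}$. The upper right entry is
\[
\delta\sum_{k\ge0}(I\otimes V^kE)\,(L^{k+1}p)(U).
\]
The operators $V^kE$ are isometries with mutually orthogonal ranges, so this entry has norm at most $\delta\|p\|_{\mathcal L}$.

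\smallskip
\emph{{\rm(v)}$\Rightarrow${\rm(vi)}.} Let $e_{kl}$ be the matrix units of $\B(\ell^2)$. By (v), the map $\sum_kL^kp\otimes e_{k0}\mapsto p(T)$, where $p$ runs over the scalar polynomials, is completely bounded on a subspace of $C(\T)\otimes\B(\ell^2)$. Write it as $X\pi(\cdot)Y$. Then (vi) holds with $U=\pi(z\otimes I)$ and $X_k=X\pi(1\otimes e_{k0})$, since $\sum_{k\le n}X_kX_k^*\le XX^*$ for every $n$.

\smallskip
\emph{{\rm(vi)}$\Rightarrow${\rm(i)}.} Consider the positive form
\[
\tf(f)=\|(Yf)(U)\|^2+\sum_{k\ge0}\|(X_k^*f)(U)\|^2+\sum_{n\ge0}\|f_n\|^2 .
\]
It satisfies $\tf(h)\le C\|h\|^2$ on the constants, and $\tf(zf)=\tf(f)$. Put $\tn f^2=\sum_{j\ge0}\tf(L^jf)$ and $q_0(f)=\tn{Lf}^2$. Then $\tn{zf}^2\le2\tn f^2$ and $q_0(z^nf)=q_0(f)+n\tf(f)$. Only the third hypothesis of Lemma \ref{le:form} remains to be checked.

Let $y_j=(L^jYf)(U)$ and $x_{j,k}=(L^jX_k^*f)(U)$, so that
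\[
\tn f^2=\sum_j\|y_j\|^2+\sum_{j,k}\|x_{j,k}\|^2+\sum_n(n+1)\|f_n\|^2 .
\]
By (vi) we have $(L^jf)(T)=\sum_kX_ky_{j+k}$. In particular $\|f(T)\|\le C\tn f$. Next, $X_k^*f_j=x_{j,k}-Ux_{j+1,k}$ and $y_n=Yf_n+Uy_{n+1}$. Summation by parts in $j$ gives
\[
\sum_j\langle(L^jf)(T),f_j\rangle=\sum_{j,k}\langle y_{j+k},x_{j,k}-Ux_{j+1,k}\rangle
=\sum_k\langle y_k,x_{0,k}\rangle-\sum_{j,k}\langle Yf_{j+k},Ux_{j+1,k}\rangle .
\]
By the Cauchy--Schwarz inequality, the last two sums have modulus at most $C\tn f^2$. Hence $|Q_T(f)|\le C\tn f^2$, and the theorem is proved.\qed

\begin{remark}
Scalar polynomials do not suffice in (v). The adjoint of the Dirichlet shift satisfies the scalar inequality, because the Dirichlet shift does. It is not in $\cl_2$, by \cite[Proposition 3.7]{Su}.
\end{remark}

\section{LIFTINGS UNDER GROWTH CONDITIONS}\label{sec:growth}

\subsection{The criterion}
\begin{definition}
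A \emph{weight} is a nondecreasing sequence $w=(w_n)_{n\ge0}$ such that $w_0=1$ and $w_{n+k}\le Cw_nw_k$ for all $n,k\ge0$.
\end{definition}

For every operator $T$, the sequence $\max_{k\le n}\|T^k\|$ is a weight. Given a weight $w$, we put, for integers $n,J\ge0$,
\[
\sigma_n=\sum_{i=0}^n\frac1{w_i^2},\qquad I_J=\{n:2^J\le\sigma_n<2^{J+1}\},\qquad
E_J=\Big(\sum_{n\in I_J}\frac{w_n^2}{\sigma_n\,(n+1)^{m-1}}\Big)^{1/2}.
\]
The sets $I_J$ are consecutive intervals of integers. If $\sigma$ is bounded, then one of them is infinite and the following ones are empty. Since $w$ is nondecreasing,
\begin{equation}\label{eq:sigma}
\sigma_n\ge\frac{n+1}{w_n^2},\qquad\frac{\sigma_n}{n+1}\ \text{ is nonincreasing},\qquad\sigma_{n+k}\le\sigma_n+\sigma_k .
\end{equation}

\begin{theorem}\label{th:growth}
For a weight $w$ and $m\ge2$ the following statements are equivalent:
\begin{itemize}
\item[(i)] every Hilbert space operator $T$ with $\|T^n\|=O(w_n)$ belongs to $\cl_m$;
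\item[(ii)] every such operator has an expansive $m$-isometric lifting;
\item[(iii)] $\sum_{J\ge0}E_J<\infty$.
\end{itemize}
\end{theorem}

The implication (ii)$\Rightarrow$(i) is trivial. We prove (iii)$\Rightarrow$(ii) now, and (i)$\Rightarrow$(iii) in Section \ref{sec:ex}.

\subsection{Sufficiency}
We write $T^n$ as an average of the products $T^{n-i}T^i$. This device goes back to Peller \cite{Pe}, and is used with binomial coefficients in \cite[Proposition 2.2]{Su}. Here the coefficients will be adapted to $w$.

\begin{proposition}\label{pr:suff}
Let $(u_n)_{n\ge0}$ be a nonincreasing sequence of positive numbers and let $d_n=u_0+\dots+u_n$. If
\[
\sum_{n\ge0}u_n^2\|T^n\|^2<\infty\qquad\text{and}\qquad\sum_{n\ge0}\frac{\|T^n\|^2}{d_n^2(n+1)^{m-1}}<\infty,
\]
then $T$ has an expansive $m$-isometric lifting.
\end{proposition}

\begin{proof}
With the convention $f_n=0$ for $n<0$, define
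\[
\tf(f)=\sum_{l\in\Z}\Big\|\sum_{i\ge0}u_iT^if_{l+i}\Big\|^2,\qquad q(f)=\sum_{k\ge0}(k+1)^{m-2}\,\tf(L^kf).
\]
We have $\tf(zf)=\tf(f)$, and $q(h)=\tf(h)\le C\|h\|^2$ for constant $h$. In particular both forms are finite. The identity
\[
q(z^nf)=\sum_{k<n}(k+1)^{m-2}\,\tf(f)+\sum_{k\ge0}(k+n+1)^{m-2}\,\tf(L^kf)
\]
shows that multiplication by $z$ induces a bounded expansive $m$-isometry $S$ on the Hilbert space associated with $q$. We claim that $\|f(T)\|^2\le Cq(f)$. Granting this, we have $T^n=XS^nY$ with $Yh=h$ and $Xf=f(T)$, and Theorem \ref{th:char} applies.

Put $\tilde f=\sum d_n^{-1}f_nz^n$ and $g_l=\sum_iu_iT^i\tilde f_{l+i}$. Then $f(T)=\sum_{l\ge0}T^lg_l$ and $\sum_{l\ge k}\|g_l\|^2\le\tf(L^k\tilde f)$. Since $d_l\le2d_k$ for $l/2\le k\le l$, we have $d_l^2(l+1)^{m-1}\le C\sum_{k\le l}d_k^2(k+1)^{m-2}$. The second hypothesis therefore gives
\begin{equation}\label{eq:fT}
\|f(T)\|^2\le C\sum_{l\ge0}d_l^2(l+1)^{m-1}\|g_l\|^2\le C\sum_{k\ge0}d_k^2(k+1)^{m-2}\,\tf(L^k\tilde f).
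\end{equation}
By Abel summation,
\[
z^kL^k\tilde f=d_k^{-1}z^kL^kf-\sum_{n>k}(d_{n-1}^{-1}-d_n^{-1})\,z^nL^nf ,
\]
and $d_k(d_{n-1}^{-1}-d_n^{-1})\le u_n/d_n\le1/(n+1)$ for $n>k$. Let $y_n=((n+1)^{m-2}\tf(L^nf))^{1/2}$. The triangle inequality for $\tf^{1/2}$ shows that the $k$th term of the last sum in \eqref{eq:fT} is at most
\[
\Big(y_k+\sum_{n>k}\frac{y_n}{n+1}\Big)^2 .
\]
By the dual form of Hardy's inequality, that sum is at most $C\sum y_n^2=Cq(f)$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(ii)} in Theorem \ref{th:growth}]
For $n\in I_J$ put
\[
u_n=w_n^{-2}\sum_{J'\ge J}2^{-J'/2}E_{J'}^{1/2}.
\]
This sequence is positive and nonincreasing. For $n\in I_J$ we have $d_n\ge\sigma_n2^{-J/2}E_J^{1/2}$, hence $d_n^2\ge\sigma_nE_J$. Using also $\sum_{n\in I_J}w_n^{-2}\le2^{J+1}$, we obtain
\[
\sum_{n\in I_J}\frac{w_n^2}{d_n^2(n+1)^{m-1}}\le E_J,\qquad
\sum_{n\in I_J}u_n^2w_n^2\le2\Big(\sum_{i\ge0}2^{-i/2}E_{J+i}^{1/2}\Big)^2\le C\sum_{i\ge0}2^{-i/2}E_{J+i}.
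\]
Both bounds are summable in $J$, so Proposition \ref{pr:suff} applies.
\end{proof}

\subsection{Regular growth rates}
For $n\ge2$ put
\[
\omega_2(n)=\frac1{n^{3/2}},\qquad\omega_3(n)=\frac1{n^2\log n},\qquad\omega_m(n)=\frac1{n^{m-1}}\quad(m\ge4).
\]

\begin{corollary}\label{co:reg}
{\rm(a)} If $\sum\omega_m(n)\|T^n\|^2<\infty$, then $T$ has an expansive $m$-isometric lifting.

{\rm(b)} Let $w$ be a weight with $\sum\omega_m(n)w_n^2=\infty$. Assume in addition that
\begin{itemize}
\item if $m=2$: $n^{-a}w_n$ is eventually nonincreasing for some $a<1/2$;
\item if $m=3$: $\epsilon_n=w_n^2/(n+1)$ is eventually nonincreasing and $\epsilon_n\le C\epsilon_{n^2}$;
\item if $m\ge4$: $\sum w_n^{-2}<\infty$.
\end{itemize}
Then there is an operator $T\notin\cl_m$ with $\|T^n\|=O(w_n)$.
\end{corollary}

\begin{proof}
For (a), apply Proposition \ref{pr:suff} with $u_n=\omega_m(n+2)^{1/2}$.

For (b) we check that $\sum E_J=\infty$. If $m\ge4$, then $\sigma$ is bounded and this is immediate. In the other cases we may replace $(I_J)$ by another partition into intervals, provided that each interval of either partition meets a bounded number of intervals of the other.

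If $m=2$, then $\sigma_n\asymp(n+1)w_n^{-2}$. For $n\le n'$ the quotient $\sigma_{n'}/\sigma_n$ lies between $C^{-1}(n'/n)^{1-2a}$ and $n'/n$, so we may use the intervals $[2^i,2^{i+1})$. The series becomes comparable to $\sum_i2^{-i/2}w_{2^i}^2$, and hence to $\sum\omega_2(n)w_n^2$.

If $m=3$, then $\sigma_n\asymp\epsilon_n^{-1}\log n$, and we may use the intervals $[n_i,n_{i+1})$ with $n_i=2^{2^i}$. The series becomes comparable to $\sum_i\epsilon_{n_i}$, and hence to $\sum\omega_3(n)w_n^2$.
\end{proof}

For $m=2$, part (a) is Suciu's theorem. For $m\ge4$ it can also be obtained from the weighted shift argument of \cite[Theorem 2.1]{BMS}, which for $m=3$ does not give the logarithmic factor.

\begin{corollary}
The bound $\|T^n\|=O(n^\alpha(\log n)^{-\beta})$ implies $T\in\cl_m$ if and only if $\alpha<\alpha_m$, or $\alpha=\alpha_m$ and $\beta>\beta_m$, with $\alpha_m,\beta_m$ as in \eqref{eq:crit}. In particular, for each integer $k\ge1$ there is an operator with $\|T^n\|^2=O(n^k)$ which has no $(k+2)$-isometric lifting.
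\end{corollary}

\begin{proof}
Sufficiency follows from Corollary \ref{co:reg}(a). For necessity, apply Corollary \ref{co:reg}(b) to a weight which equals $(n+1)^{\alpha_m}(\log n)^{-\beta_m}$ for large $n$.
\end{proof}

\section{AN INEQUALITY FOR HIGHER ORDER ISOMETRIES}\label{sec:ineq}

To show that an operator is not in $\cl_m$, we need an upper estimate which holds for all $m$-isometries. We derive one directly from \eqref{eq:poly}. Consider the following data.
\begin{itemize}
\item[(H1)] Integers $1=N_0<N_1<\dots<N_\ell$ with $N_{j}\ge100N_{j-1}$.
\item[(H2)] Nonnegative trigonometric polynomials $\rho_1,\dots,\rho_\ell$ with $\sum_j\rho_j^2\le1$, and numbers $A_j,D_j\ge1$ such that $\deg\rho_j\le D_j$, $\sum_k|\hat\rho_j(k)|\le A_j$ and $\sum_j\varepsilon_j\le1$, where $\varepsilon_j=A_j^2D_j/N_j$.
\item[(H3)] A constant matrix $\Psi_0$ with $\|\Psi_0\|\le1$, and matrix polynomials $\Psi_j=\Psi_{j-1}+\Phi_j$, $1\le j\le\ell$, such that $\Phi_j$ has spectrum in $[N_j,5N_j]$ and
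\[
\|\Phi_j(\zeta)\|\le2\rho_j(\zeta),\qquad\Psi_{j-1}(\zeta)^*\Phi_j(\zeta)=0\qquad(\zeta\in\T).
\]
\end{itemize}

\begin{proposition}\label{pr:ineq}
For every $m$-isometry $S\in\B(\ka)$ there is a constant $C$ such that
\[
\Big\|\sum_{j=1}^\ell\Phi_j^{[-s]}(S)\Big\|\le C
\]
for all data satisfying {\rm(H1)--(H3)}.
\end{proposition}

\begin{proof}
All constants below depend only on $S$ and $m$. Put $p_j=\Phi_j^{[-s]}$ and $\tilde\rho_j=\rho_j+\varepsilon_j$, so that $\tilde\rho_j\le2$. Let $d$ be the number of columns of $\Psi_0$ and let $x\in\C^d\otimes\ka$ be a unit vector. We write $S$ and $B_r$ also for their ampliations.

\smallskip
\emph{Step 1: transference.} This step is a localized form of the usual transference argument (cf. \cite{CW}). For integers $R,N\ge1$ put
\[
x_R(\zeta)=\sum_{0\le n<R}\bar\zeta^nS^nx,\qquad\Omega_N(\zeta)=N^{-m}\sum_{l=1}^{m+5}\|x_{lN}(\zeta)\|^2 .
\]
Let $F$ be a matrix polynomial with $d$ columns and degree at most $5N$. For $0\le t<mN$, the coefficient of $\bar\zeta^t$ in $Fx_{(m+5)N}$ is $S^tF(S)x$. By Parseval's identity we get, for $1\le l\le m$,
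\[
\sum_{t<lN}\|S^tF(S)x\|^2\le N^m\int_\T\|F\|^2\Omega_N,\qquad
\Big|\sum_{t<lN}\langle S^tF(S)x,S^tx\rangle\Big|\le N^m\int_\T\|F\|\,\Omega_N ,
\]
where $F$ is assumed square in the second inequality.

If $\pi(t)=\sum_{r<m}\pi_rt^r$, then $\Pi(R)=\sum_{0\le t<R}\pi(t)$ is a polynomial of degree at most $m$, and $\pi(t)=\Pi(t+1)-\Pi(t)$. Applying \eqref{eq:lagr} to $\Pi$ gives $N^{r+1}|\pi_r|\le C\max_{l\le m}|\Pi(lN)|$. In view of \eqref{eq:poly}, we obtain
\begin{equation}\label{eq:transf}
\|F(S)x\|^2\le CN^{2s}\int_\T\|F\|^2\Omega_N,\qquad
|\langle B_rF(S)x,x\rangle|\le CN^{2s-r}\int_\T\|F\|\,\Omega_N .
\end{equation}

Next we compare all the densities $\Omega_N$ with one measure. Since $S^*B_{m-1}S=B_{m-1}\ge0$, there is a positive measure $\mu$ on $\T$ with $\int\zeta^kd\mu=\langle B_{m-1}S^kx,x\rangle$ for $k\ge0$. Its mass is at most $\|B_{m-1}\|$. Applying \eqref{eq:lagr}, with $k+1$ in place of $N$, to the polynomial $\langle S^{t+k}x,S^tx\rangle$, we find $|\langle B_rS^kx,x\rangle|\le C(k+1)^{m-1-r}$. Hence, for $0\le k<R$,
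\[
\int_\T\zeta^k\|x_R\|^2=\sum_{r=0}^{m-1}\langle B_rS^kx,x\rangle\sum_{0\le t<R-k}t^r
=\frac{R^m}m\int\zeta^kd\mu+O\big((k+1)R^{m-1}\big).
\]
For $k\ge R$ the left side vanishes and the same estimate is trivial. Negative $k$ are treated by conjugation. Thus $\int\Omega_N\le C$ and $\int\rho_j^2\Omega_N\le C\int\rho_j^2d\mu+CA_j^2D_j/N$. Setting $\delta_j=(\int\rho_j^2d\mu+\varepsilon_j)^{1/2}$, we have
\begin{equation}\label{eq:delta}
\int_\T\tilde\rho_j^2\,\Omega_N\le C\delta_j^2\quad(N\ge N_j),\qquad\sum_j\delta_j^2\le C .
\end{equation}

\smallskip
\emph{Step 2: pointwise estimates.} Let $|\alpha|\le m$. If $F$ has spectrum in $[N/2,5N]$, then
\begin{equation}\label{eq:kernel}
F^{[\alpha]}(\zeta)=N^\alpha\int_\T F(\zeta\bar\eta)\,h_{N,\alpha}(\eta)\,d\eta,\qquad|h_{N,\alpha}(\eta)|\le\frac{CN}{(1+N|1-\eta|)^{5}}.
\end{equation}
Indeed, one takes $h_{N,\alpha}(\eta)=\sum_ng(n/N)\eta^n$, where $g$ is smooth, compactly supported, and equal to $t^\alpha$ on $[1/2,5]$. By (H2) we have $|\rho_j(\zeta\eta)-\rho_j(\zeta)|\le\varepsilon_jN_j|1-\eta|$, so
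\begin{equation}\label{eq:slow}
\tilde\rho_j(\zeta\eta)\le(1+N_j|1-\eta|)\,\tilde\rho_j(\zeta).
\end{equation}
Consequently, for $F$ with spectrum in $[N_j/2,5N_j]$,
\begin{equation}\label{eq:mult}
\|F\|\le\tilde\rho_j\ \text{ on }\T\quad\Longrightarrow\quad\|F^{[\alpha]}\|\le CN_j^\alpha\tilde\rho_j\ \text{ on }\T .
\end{equation}
In particular $\|p_j\|\le CN_j^{-s}\tilde\rho_j$. Taking $\alpha=1$ and integrating along an arc, we also get
\[
\|\Phi_j(\zeta)-\Phi_j(\zeta\bar\eta)\|\le CN_j|1-\eta|\,(1+N_j|1-\eta|)\,\tilde\rho_j(\zeta).
\]
The orthogonality in (H3) allows us to write
\[
\Psi_{k-1}(\zeta)^*p_k(\zeta)=N_k^{-s}\int_\T\big(\Psi_{k-1}(\zeta)-\Psi_{k-1}(\zeta\bar\eta)\big)^*\Phi_k(\zeta\bar\eta)\,h_{N_k,-s}(\eta)\,d\eta .
\]
Together with \eqref{eq:kernel} and \eqref{eq:slow}, the last two formulas give
\begin{equation}\label{eq:comm}
\|\Psi_{k-1}^*p_k\|\le CN_k^{-s}\sum_{1\le j<k}\frac{N_j}{N_k}\,\tilde\rho_j\tilde\rho_k\quad\text{on }\T.
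\end{equation}
Note also that $\Psi_i^*\Psi_i=\Psi_0^*\Psi_0+\sum_{j\le i}\Phi_j^*\Phi_j$, whence $\|\Psi_i\|_\infty^2\le5$.

\smallskip
\emph{Step 3: a self-improving bound.} Put $p_{>i}=\sum_{j>i}p_j$. Let $\kappa$ be the supremum of $\|(\chi p_{>i})(S)\|$ over $0\le i\le\ell$ and all matrix trigonometric polynomials $\chi$, with any number of rows, such that $\|\chi\|_\infty\le1$ and $\chi$ has spectrum in $[-6N_i,0]$. The products $\chi p_{>i}$ are analytic polynomials, and $\kappa<\infty$ because the coefficients of $\chi$ are contractions. It suffices to prove that $\kappa^2\le C(1+\kappa)$.

Fix $i$ and $\chi$. By (C), we can add rows to $\chi$ to obtain $\Theta$ with spectrum in $[-6N_i,0]$ and $\Theta^*\Theta=I$ on $\T$. For $j>i$ put $P_j=\Theta p_j$. Its spectrum lies in $[N_j/2,5N_j]$, and $\|P_j^{[r]}\|\le CN_j^{r-s}\tilde\rho_j$ by \eqref{eq:mult}. For $j<k$ the spectrum of $P_j$ lies to the left of that of $P_k$. So \eqref{eq:poly} gives
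\begin{multline*}
\|(\chi p_{>i})(S)x\|^2\le\Big\|\sum_{j>i}P_j(S)x\Big\|^2\\
=\sum_{j>i}\|P_j(S)x\|^2+2\re\sum_{r=0}^{m-1}\ \sum_{i<j<k}\big\langle B_r\big((P_j^{[r]})^*P_k\big)(S)x,x\big\rangle .
\end{multline*}
By \eqref{eq:transf} and \eqref{eq:delta}, the first sum is at most $C\sum\delta_j^2\le C$. In the second sum we treat each $r$ separately.

If $r>s$, we use \eqref{eq:transf} with $N=N_k$. The term with indices $j,k$ has modulus at most
\[
C(N_j/N_k)^{r-s}\int_\T\tilde\rho_j\tilde\rho_k\,\Omega_{N_k}\le C\,10^{j-k}\delta_j\delta_k ,
\]
since $r-s\ge1/2$. These bounds have sum at most $C$.

If $r<s$, we first sum over $k$, obtaining $\sum_{k>j}(P_j^{[r]})^*P_k=\big((P_j^{[r]})^*\Theta\big)p_{>j}$. The factor $(P_j^{[r]})^*\Theta$ has spectrum in $[-6N_j,0]$ and norm at most $CN_j^{-1/2}$. So the total contribution is at most $C\kappa\sum_jN_j^{-1/2}\le C\kappa$.

The case $r=s$ occurs only when $m$ is odd. By the Leibniz rule,
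\[
P_j^{[s]}=\Theta\Phi_j+\Xi_j,\qquad\Xi_j=\sum_{a=1}^s\binom sa\Theta^{[a]}\Phi_j^{[-a]} .
\]
Bernstein's inequality and \eqref{eq:mult} give $\|\Xi_j\|_\infty\le CN_i/N_j$. As in the preceding case, the terms containing $\Xi_j$ contribute at most $C\kappa\sum_{j>i}N_i/N_j\le C\kappa$. What remains is $\langle B_sF(S)x,x\rangle$, where
\[
F=\sum_{i<j<k}\Phi_j^*p_k=\sum_{k>i}\Psi_{k-1}^*p_k-\Psi_i^*p_{>i}.
\]
The term $\Psi_i^*p_{>i}$ contributes at most $C\kappa$, by the definition of $\kappa$. By \eqref{eq:transf}, \eqref{eq:comm} and \eqref{eq:delta}, the other terms contribute at most $C\sum_{j<k}(N_j/N_k)\delta_j\delta_k\le C$.

Taking the supremum over $x$, $\chi$ and $i$, we obtain $\kappa^2\le C(1+\kappa)$.
\end{proof}

\section{OPERATORS WITHOUT LIFTINGS OF A GIVEN ORDER}\label{sec:ex}

Let $w$ be a weight with $\sum E_J=\infty$. We complete the proof of Theorem \ref{th:growth} by constructing an operator $T\notin\cl_m$ with $\|T^n\|=O(w_n)$.

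The operator is of Foguel--Hankel type. Its entries satisfy the canonical anticommutation relations, as in the work of Pisier \cite{Pi} and of Davidson and Paulsen \cite{DP}. A weighted Foguel--Hankel operator, built from Rudin--Shapiro sums, is also the source of Suciu's example with growth $n^{1/4}$ \cite[Proposition 3.6]{Su}. To reach the exact condition, we concentrate the contributions of different intervals $I_J$ on essentially disjoint subsets of the circle. These contributions then add up linearly.

\subsection{Choice of the scales}
For $N\in\{8,16,32,\dots\}$ put
\[
e(N)=w_{N/4}\,N^{1-m/2}\,\sigma_N^{-1/2}.
\]
For a set $\n$ of such numbers, put $\Sigma(\n)=\sum_J\big(\sum_{N\in\n\cap I_J}e(N)^2\big)^{1/2}$. If $N/8\le n+1<N/4$, then $w_n\le w_{N/4}$ and $\sigma_n\le\sigma_N\le9\sigma_n$, by \eqref{eq:sigma}. Hence $E_J^2\le C\sum e(N)^2$, where $N$ runs over $I_J\cup\dots\cup I_{J+4}$. So $\Sigma$ is infinite on the set of all $N$.

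The set function $\Sigma$ is subadditive, and it is finite on $\{N:e(N)<N^{-1/4}\}$. Outside this set we have $N^{-1/2}\le e(N)^2\le w_N^4/N$, by \eqref{eq:sigma}. Split the remaining $N$ according to the residue of $\log_2N$ modulo $7$. We obtain a set $\n$ such that $\Sigma(\n)=\infty$, consecutive elements of $\n$ have ratio at least $100$, and $w_N\ge N^{1/8}$ for $N\in\n$. Denote the nonempty intersections $\n\cap I_J$ by $\n_\nu=\n\cap I_{J_\nu}$, where $J_1<J_2<\cdots$.

Let $\varepsilon\in(0,1/25]$ be a number, depending only on $m$, to be fixed later. We claim that, after removing finitely many elements from $\n$, we can find nondecreasing positive integers $K_\nu,M_\nu$ such that, with $R_\nu=K_\nu M_\nu$,
\begin{equation}\label{eq:KM}
\sum_{\nu'<\nu}\frac1{K_{\nu'}}\le\frac12,\qquad K_\nu\le w_{M_\nu}^2,\qquad K_\nu^3\sigma_{M_\nu}\le2^{J_\nu+1},\qquad
\sum_\nu\sum_{N\in\n_\nu}\frac{4^\nu\nu R_\nu}N\le\varepsilon .
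\end{equation}
Here and below, $\nu$ and $\nu'$ run over the indices of the groups which are retained.

If there are finitely many groups, then only the last one is infinite. We keep a sufficiently remote tail of it, give it the index $\nu=1$, and take $K_1=M_1=1$.

If there are infinitely many groups, then all of them are finite. For $\nu\ge2$ we take $K_\nu=\nu^2$ and $M_\nu=\min\n_{\lfloor\nu/2\rfloor}$. Then
\[
w_{M_\nu}^2\ge M_\nu^{1/4}\ge100^{(\lfloor\nu/2\rfloor-1)/4},\qquad\sigma_{M_\nu}\le2^{J_\nu+1-\nu/2},\qquad\min\n_\nu\ge10^\nu M_\nu .
\]
So \eqref{eq:KM} holds if we keep only the groups with $\nu\ge\nu_0$, for a large $\nu_0$. This proves the claim.

We enumerate the retained numbers as $N_1<N_2<\cdots$. By \eqref{eq:KM}, $N_1\ge100$. Whenever an index $j$ is fixed, we write $N$ for $N_j$ and $\nu$ for the index of the group containing $N_j$. Thus $2^{J_\nu}\le\sigma_N<2^{J_\nu+1}$ and $\nu R_\nu\le N/4$.

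\subsection{Localization on the circle}
For numbers $\eta_\nu\in\T$ define
\[
\theta_\nu(\zeta)=K_\nu^{-1/2}\sum_{a=0}^{K_\nu-1}(\eta_\nu\bar\zeta^{M_\nu})^a,\qquad
\varphi_\nu=\frac{|\theta_\nu|^2}{K_\nu}\prod_{\nu'<\nu}\Big(1-\frac{|\theta_{\nu'}|^2}{K_{\nu'}}\Big).
\]
We have $\int|\theta_\nu|^2=1$ and $|\theta_\nu|^2\le K_\nu$. Hence $\varphi_\nu\ge0$ and $\sum_\nu\varphi_\nu\le1$. Moreover, $\deg\varphi_\nu\le\nu R_\nu$ and $\sum_k|\hat\varphi_\nu(k)|\le2^\nu$. The monomial $\lambda_\nu(\zeta)=(\bar\eta_\nu\zeta^{M_\nu})^{K_\nu-1}$ satisfies $\lambda_\nu\theta_\nu^2=|\theta_\nu|^2$.

For each $\zeta$, the mean of $|\theta_\nu(\zeta)|^4/K_\nu$ over $\eta_\nu$ is $(2K_\nu^3+K_\nu)/(3K_\nu^3)\ge2/3$. The product in the definition of $\varphi_\nu$ has integral at least $1/2$, by \eqref{eq:KM}. We can therefore choose the $\eta_\nu$ successively so that
\begin{equation}\label{eq:third}
\int_\T\varphi_\nu|\theta_\nu|^2\ge\frac13 .
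\end{equation}

\subsection{Hankel forms}
Fix $\ell\ge1$. In the rest of the construction, constants do not depend on $\ell$.

For each $j\le\ell$ take real matrices $c_{j,1},\dots,c_{j,N}$ of size $2^N$ such that
\[
c_{j,n}c_{j,n'}+c_{j,n'}c_{j,n}=0,\qquad c_{j,n}c_{j,n'}^*+c_{j,n'}^*c_{j,n}=\delta_{nn'}I ,
\]
for instance the Jordan--Wigner matrices. Let them act on the $j$th factor of $\G=\bigotimes_{j\le\ell}\C^{2^{N_j}}$. Put $c_{j,-n}=c_{j,n}^*$, and $c_{j,n}=0$ if $n=0$ or $|n|>N$. Let $\tau$ be the normalized trace on $\B(\G)$. The relations imply
\[
\Big\|\sum_n\xi_nc_{j,n}\Big\|\le2\Big(\sum_n|\xi_n|^2\Big)^{1/2},\qquad\tau(c_{j,n})=0,\qquad\tau(c_{j,n}c_{j,n'}^*)=\tfrac12\delta_{nn'}\quad(0<|n|\le N).
\]
They also imply that $c_j(\zeta)=N^{-1/2}\sum_nc_{j,n}\zeta^n$ is a selfadjoint unitary for each $\zeta\in\T$.

Write $x\cdot y=\sum x_iy_i$ for the standard bilinear form on $\G$. For $k\in\Z$ and $\G$-valued trigonometric polynomials $F=\sum F_iz^i$, $G=\sum G_lz^l$, put
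\[
H_j^k(F,G)=\sum_{i,l\in\Z}(c_{j,i+l+k}F_i)\cdot G_l .
\]
If each of the spectra of $F$ and $G$ lies in an interval of at most $P$ integers, then
\begin{equation}\label{eq:hankel}
|H_j^k(F,G)|\le3P^{1/2}\|F\|_2\|G\|_2 ,
\end{equation}
where $\|\cdot\|_2$ is the norm of $L^2(\T;\G)$. Indeed, $H_j^k(F,G)=\int_\T\big(\sum_nc_{j,n+k}\bar\zeta^nF(\zeta)\big)\cdot G(\zeta)$, where $n$ runs over the sum of the two intervals.

\begin{lemma}\label{le:dyadic}
Let $1\le R\le P$ be integers and let $v$ be positive and nondecreasing on $\{0,\dots,P\}$. Suppose that $F$ has spectrum in $(-R,P)$, that $\|F\|_2\le2$ and that $\sum_{n\ge0}v(n)^2\|F_n\|^2\le1$. Suppose that $G$ satisfies the same conditions. Put $F^0=\sum_{n<R}F_nz^n$ and $G^0=\sum_{n<R}G_nz^n$. Then, with an absolute constant $C$,
\[
|H_j^k(F,G)-H_j^k(F^0,G^0)|\le C\Big(\sum_{n=0}^Pv(n)^{-2}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
For $a\ge1$ with $2^{a-1}R<P$, let $F^a$ and $G^a$ be the parts of $F$ and $G$ with spectrum in $[2^{a-1}R,2^aR)$. The difference to be estimated equals
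\[
\sum_{a\ge1}\big(H_j^k(F^0+\dots+F^a,G^a)+H_j^k(F^a,G^0+\dots+G^{a-1})\big).
\]
By \eqref{eq:hankel} and the Cauchy--Schwarz inequality, its modulus is at most
\[
C\sum_a(2^aR)^{1/2}(\|F^a\|_2+\|G^a\|_2)\le C\Big(\sum_a2^aR\,v(2^{a-1}R)^{-2}\Big)^{1/2}.
\]
The $a$th term of the last sum is at most $4\sum v(n)^{-2}$, where $2^{a-2}R<n\le2^{a-1}R$.
\end{proof}

\subsection{The operator and its powers}
For $n\ge0$ put
\[
v_\nu(n)=w_{\lfloor n/2\rfloor}\,(2^{-J_\nu}\sigma_n)^{1/4}\quad\text{if }\sigma_n\le2^{J_\nu+2},\qquad v_\nu(n)=0\quad\text{otherwise}.
\]
If $N\in\n_\nu$, then $v_\nu$ is positive and nondecreasing on $[0,2N]$, by \eqref{eq:sigma}. Let $\F$ be the completion of $\G[z]$ in the Hilbert norm
\[
\|f\|_\F^2=\sum_{n\ge0}w_n^2\|f_n\|^2+\sum_\nu\sum_{n\ge0}v_\nu(n)^2\|(\theta_\nu f)_n\|^2,
\]
where $\nu$ runs over the groups meeting $\{N_1,\dots,N_\ell\}$.

\begin{lemma}\label{le:F}
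For $x\in\G$, $f\in\G[z]$ and $k\ge1$ we have
\[
\|x\|_\F\le C\|x\|,\qquad\|\theta_\nu f\|_2\le2\|f\|_\F,\qquad\|z^kf\|_\F\le Cw_k\|f\|_\F .
\]
\end{lemma}

\begin{proof}
The spectrum of $\theta_\nu$ lies in $(-R_\nu,0]$, and $v_\nu(0)^2=2^{-J_\nu/2}$. This gives the first inequality.

Write $f=f'+f''$, where $f'=\sum_{n<M_\nu}f_nz^n$. The translates of $f'$ which make up $\theta_\nu f'$ have disjoint spectra, so $\|\theta_\nu f'\|_2=\|f'\|_2\le\|f\|_\F$. By \eqref{eq:KM}, $\|\theta_\nu f''\|_2\le K_\nu^{1/2}w_{M_\nu}^{-1}\|f\|_\F\le\|f\|_\F$. This gives the second inequality.

In $\|z^kf\|_\F^2$, the first sum is at most $Cw_k^2\|f\|_\F^2$ because $w$ is a weight. The second sum is
\[
\sum_\nu\sum_nv_\nu(n+k)^2\|(\theta_\nu f)_n\|^2,\qquad n>-R_\nu,\quad n\ge-k .
\]
For $n\ge k$ we have $\sigma_{n+k}\le2\sigma_n$, so $v_\nu(n+k)\le Cw_kv_\nu(n)$. These terms satisfy the required bound. For $n<k$ we have
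\[
v_\nu(n+k)^2\le w_k^2\,(2^{1-J_\nu}\sigma_k)^{1/2}.
\]
Moreover, $v_\nu(n+k)\ne0$ forces $\sigma_k\le\sigma_{n+k}+\sigma_{R_\nu}\le2^{J_\nu+3}$. The sum of $(2^{1-J_\nu}\sigma_k)^{1/2}$ over such $\nu$ is bounded by an absolute constant. By the second inequality of the lemma, the terms with $n<k$ therefore contribute at most $Cw_k^2\|f\|_\F^2$.
\end{proof}

Let $Z$ be multiplication by $z$ on $\F$, and let $Z'$ be its transpose on the dual Hilbert space $\F'$. For $j\le\ell$ put
\[
\gamma_j=\frac{w_{N/4}}{N\sigma_N^{1/2}},\qquad\Lambda_j(f,g)=\sum_{N\le i,l<2N}\big(c_{j,i+l-3N}(\theta_\nu f)_i\big)\cdot(\theta_\nu g)_l .
\]
Each $\Lambda_j$ is a bounded bilinear form on $\F$. Define $\Gamma:\F\to\F'$ by $(\Gamma f)(g)=\sum_{j\le\ell}\gamma_j\Lambda_j(f,g)$, and let
\[
T_\ell=\begin{pmatrix}Z'&\Gamma\\0&Z\end{pmatrix}\quad\text{on }\F'\oplus\F .
\]

\begin{lemma}\label{le:powers}
We have $\|T_\ell^k\|\le Cw_k$ for all $k$ and $\ell$.
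\end{lemma}

\begin{proof}
The diagonal entries of $T_\ell^k$ are covered by Lemma \ref{le:F}. The upper right entry $\Gamma_k$ is given by
\begin{equation}\label{eq:corner}
(\Gamma_kf)(g)=\sum_{j\le\ell}\gamma_j\sum_{t+t'=k-1}\Lambda_j(z^tf,z^{t'}g),
\end{equation}
with $t,t'\ge0$. Let $f,g$ be polynomials of norm one in $\F$, and fix $j,t,t'$. Then
\[
\Lambda_j(z^tf,z^{t'}g)=H(F,G),\qquad H=H_j^{k-1-3N},
\]
where $F$ is the part of $\theta_\nu f$ with spectrum in $[N-t,2N-t)$, and $G$ is the part of $\theta_\nu g$ with spectrum in $[N-t',2N-t')$. We distinguish three ranges of $k$.

If $k>5N$, then $t$ or $t'$ exceeds $2N+R_\nu$. So $F=0$ or $G=0$.

If $k\le N/2$, then the spectra of $F$ and $G$ lie in $[N/2,2N)$, where $v_\nu\ge\frac12w_{N/4}$. By \eqref{eq:hankel}, $|H(F,G)|\le CN^{1/2}w_{N/4}^{-2}$. Since $\sigma_N\ge(N/4)w_{N/4}^{-2}$, we have $\gamma_j\le2w_{N/4}^2N^{-3/2}$. So the $j$th term in \eqref{eq:corner} has modulus at most $Ck/N_j$. The sum over all such $j$ is at most $C$.

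Finally, $N/2<k\le5N$ holds for at most one $j$. We apply Lemma \ref{le:dyadic} with $R=R_\nu$, $P=2N$ and $v=v_\nu$. Since
\[
\sum_{n=0}^{2N}v_\nu(n)^{-2}\le2^{1+J_\nu/2}\sum_{n=0}^Nw_n^{-2}\sigma_n^{-1/2}\le2^{2+J_\nu/2}\sigma_N^{1/2}\le4\sigma_N,
\]
we get $|H(F,G)-H(F^0,G^0)|\le C\sigma_N^{1/2}$.

Now $K_\nu^{1/2}F^0$ is a sum of $K_\nu$ terms. Each term is a unimodular multiple of a translate of a part of $f$ with spectrum in $[0,2R_\nu)$. The same holds for $G^0$ and $g$. Translations only change the upper index of $H$. So Lemma \ref{le:dyadic}, with $R=1$, $P=2R_\nu$ and $v=w$, bounds the value of $H$ on each pair of terms by $1+C\sigma_{2R_\nu}^{1/2}$. By \eqref{eq:sigma} and \eqref{eq:KM},
\[
|H(F^0,G^0)|\le CK_\nu\sigma_{2R_\nu}^{1/2}\le C(K_\nu^3\sigma_{M_\nu})^{1/2}\le C\sigma_N^{1/2}.
\]
Thus the $j$th term in \eqref{eq:corner} has modulus at most $Ck\gamma_j\sigma_N^{1/2}\le Cw_{N/4}\le Cw_k$.
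\end{proof}

\subsection{The test polynomials}
For $j\le\ell$ put
\[
b_j=e(N_j)\Big(\sum_{i\le\ell,\ N_i\in\n_\nu}e(N_i)^2\Big)^{-1/2},\qquad\rho_j=b_j\varphi_\nu,\qquad\psi_j=\rho_j\lambda_\nu z^{3N+1}c_j .
\]
Then $\sum_j\rho_j^2\le\sum_\nu\varphi_\nu^2\le1$. Condition (H1) holds with $N_0=1$. By \eqref{eq:KM}, condition (H2) holds with $A_j=2^\nu$ and $D_j=\nu R_\nu$.

To obtain (H3) we use a matrix version of Fournier's products \cite{Fo}, which are modelled on the Rudin--Shapiro polynomials. Let $W_0$ be the identity on $\G\oplus\G$ and let
\[
W_j=W_{j-1}\begin{pmatrix}I&-\psi_j^*\\\psi_j&I\end{pmatrix}.
\]
Since $\psi_j^*\psi_j=\psi_j\psi_j^*=\rho_j^2I$, we have $W_j^*W_j=\prod_{i\le j}(1+\rho_i^2)\,I\le3I$. Let $\Psi_j$ be the first block column of $W_j$. Then $\Phi_j=\Psi_j-\Psi_{j-1}$ is the second block column of $W_{j-1}$ multiplied on the right by $\psi_j$. Hence $\Psi_{j-1}^*\Phi_j=0$ and $\|\Phi_j\|\le2\rho_j$. The spectrum of $\psi_j$ lies in $[7N/4,9N/2]$, and $W_{j-1}$ has degree at most $5\sum_{1\le i<j}N_i\le N/10$. So the spectrum of $\Phi_j$ lies in $[N,5N]$, and (H3) holds.

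Let $p^{(\ell)}$ be the lower block of $\sum_{j\le\ell}\Phi_j^{[-s]}$. By Proposition \ref{pr:ineq},
\begin{equation}\label{eq:upper}
\sup_\ell\|p^{(\ell)}(S)\|<\infty\quad\text{for every $m$-isometry }S.
\end{equation}

\begin{lemma}\label{le:lower}
If $\varepsilon$ is small enough in terms of $m$, then $\|p^{(\ell)}(T_\ell)\|\to\infty$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Write $p=p^{(\ell)}$. Define $a_k\in\B(\G)$ by $(a_kx)\cdot y=(\Gamma_kx)(y)$ for constants $x,y\in\G$, with $\Gamma_0=0$. By Lemma \ref{le:F}, we have $a_k=XT_\ell^kY$ for operators $X,Y$ of norm at most $C$. Let $r_{j,n}$ be the number of pairs $(i,l)\in[N,2N)^2$ with $i+l-3N=n$. For $i\ge0$ we have $\sum_{t\ge0}\hat\theta_\nu(i-t)\bar\zeta^t=\bar\zeta^i\theta_\nu(\zeta)$. So \eqref{eq:corner} gives
\[
a(\zeta):=\sum_ka_k\bar\zeta^k=\sum_{j\le\ell}\gamma_j\theta_\nu(\zeta)^2\sum_{n\ne0}r_{j,n}\,c_{j,n}\,\bar\zeta^{3N+1+n}.
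\]
Let $(e_i)$ be the standard basis of $\G$ and let $\xi=(\dim\G)^{-1/2}\sum e_i\otimes e_i$. Then $\langle(A\otimes B)\xi,\xi\rangle=\tau(AB^{\mathsf T})$, where $B^{\mathsf T}$ is the transpose of $B$. Consequently
\begin{equation}\label{eq:pair}
C\|p(T_\ell)\|\ge\Big\|\sum_k\hat p(k)\otimes a_k\Big\|\ge\re\int_\T\tau\big(p(\zeta)a(\zeta)^{\mathsf T}\big).
\end{equation}

The lower block of $\Phi_j$ is $\psi_j$ plus a signed sum of products of two or more factors $\psi_i$ or $\psi_i^*$ with distinct indices. The trace is multiplicative over the tensor factors, and $\tau(\psi_i)=0$. So each of these longer products has trace zero against every matrix $c_{j',n}^{\mathsf T}=c_{j',n}^*$. So does $\psi_j$ when $j'\ne j$. With $n'=3N+1+n$, it follows that
\[
\tau(p\,c_{j,n}^*)=\tfrac12N^{-1/2}b_j\,(\varphi_\nu\lambda_\nu z^{n'})^{[-s]}\qquad(0<|n|\le N).
\]
If $r_{j,n}\neq0$, then $2N<n'<4N$. The trigonometric polynomial $\varphi_\nu\lambda_\nu$ has degree at most $2\nu R_\nu\le N/2$, and the moduli of its coefficients have sum at most $2^\nu$. Hence, by \eqref{eq:KM},
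\[
(\varphi_\nu\lambda_\nu z^{n'})^{[-s]}=(n')^{-s}z^{n'}\big(\varphi_\nu\lambda_\nu+O(\varepsilon)\big)
\]
uniformly on $\T$, with an implied constant depending only on $m$. Recall that $\lambda_\nu\theta_\nu^2=|\theta_\nu|^2$ and $\int|\theta_\nu|^2=1$. By \eqref{eq:third}, for $\varepsilon$ small enough,
\[
\re\int_\T\theta_\nu^2\,\bar\zeta^{n'}(\varphi_\nu\lambda_\nu z^{n'})^{[-s]}\ge\tfrac14(4N)^{-s}.
\]
Finally, $\sum_{n\ne0}r_{j,n}\ge N^2/2$ and $\gamma_jN^{3/2-s}=e(N_j)$. So \eqref{eq:pair} yields
\[
C\|p(T_\ell)\|\ge\sum_{j\le\ell}b_je(N_j)=\Sigma(\{N_1,\dots,N_\ell\}).
\]
The right side tends to infinity with $\ell$.
\end{proof}

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(iii)} in Theorem \ref{th:growth}]
Suppose that $\sum E_J=\infty$, and let $T=\bigoplus_{\ell\ge1}T_\ell$. By Lemma \ref{le:powers}, $\|T^n\|=O(w_n)$. If $T$ had an $m$-isometric lifting $S$, then we would have
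\[
\|p^{(\ell)}(T_\ell)\|\le\|p^{(\ell)}(T)\|\le\|p^{(\ell)}(S)\|\qquad(\ell\ge1).
\]
This is impossible, by \eqref{eq:upper} and Lemma \ref{le:lower}.
\end{proof}

\end{document}
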